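\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\id}[1]{\langle #1\rangle}

\begin{document}

\title{The groups that admit an Archimedean lattice order have no infinitary axiomatization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Martinez asked for a characterization of the torsion-free Abelian groups that admit an Archimedean lattice order. We prove in ZFC that none can be given in any infinitary language $\Lg_{\infty\nu}$: for every $\nu$, a group with no such order is an $\Lg_{\infty\nu}$-elementary subgroup of a group of the same cardinality that has one. Along the way we show that every torsion-free Abelian group acquires an Archimedean lattice order when a suitable direct sum of countable groups is added to it. Under the Singular Cardinal Hypothesis the negative result persists for pure subgroups of products of copies of $\Z$.
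\end{abstract}

\section{Introduction}

A recurring task in the theory of ordered groups is to recognize, from the group operation alone, whether a group can be ordered in a prescribed way. For total orders and for lattice orders on Abelian groups the answer is short: the group has to be torsion-free. For Archimedean total orders it has to be torsion-free and of cardinality at most $\cc := 2^{\aleph_0}$. This article is about the remaining case, the class $\A$ of Abelian groups that admit an Archimedean lattice order.

The class $\A$ contains all torsion-free Abelian groups of cardinality at most $\cc$, and it is closed under direct sums and products. Birkhoff asked in 1942 whether it contains every torsion-free Abelian group \cite[Problem 9]{Bir}. The question was raised again by Weinberg and by Conrad, and it is Problem 1.7 in \cite{BGKM}. It has recently been answered in \cite{New}, where divisibility conditions are used to construct a counterexample of cardinality $\cc^+$. That article leaves open a more general problem, which it attributes to Martinez:
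\begin{quote}
{\em Characterize the torsion-free Abelian groups that belong to $\A$.}
\end{quote}

We give a negative solution, of the kind obtained by Mellor and Tressl for real spectra \cite{MT} and by Wehrung for spectra of Abelian $\ell$-groups \cite{Weh}. The language $\Lg_{\infty\nu}$ allows arbitrary conjunctions and disjunctions, and quantification over fewer than $\nu$ variables at a time. It can express, for example, any condition on the types that occur in a group (for $\nu > \aleph_0$), or on the isomorphism classes of its pure subgroups of cardinality less than $\nu$. We prove that, for every $\nu$, the class $\A$ is not closed under $\Lg_{\infty\nu}$-equivalence. So a description of $\A$ has to go beyond these languages, as its definition does by quantifying over subsets as large as the group.

A single group outside $\A$ is not enough for this purpose, because one sentence can exclude it. The proof has two parts. First, for every torsion-free $G$ there is a direct sum $K$ of countable groups such that $G\oplus K\in\A$. Second, for every $\nu$ there is a $G$ for which no part of $K$ of cardinality $\nu$ is sufficient. The language $\Lg_{\infty\nu}$ cannot tell a well-chosen part from the whole. Both arguments rest on the fact that divisibility in an Abelian $\ell$-group can be tested in its totally ordered quotients. We do not use the results of \cite{New}.

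These groups have many elements of infinite height, and it is natural to ask whether Martinez's problem becomes easier when such elements are absent. By a different method we show that it does not, even for pure subgroups of products of copies of $\Z$. This second result assumes instances of the Singular Cardinal Hypothesis, and we do not know whether they can be dispensed with.

Section \ref{sec:pre} collects the tools. Section \ref{sec:free} describes the additive group of a free $\ell$-group (Theorem \ref{thm:free}). In Section \ref{sec:main} we prove the main result (Theorem \ref{thm:main}). Section \ref{sec:prod} deals with subgroups of products (Theorem \ref{thm:prod}).

\section{Preliminaries}\label{sec:pre}

Our references for $\ell$-groups, Abelian groups and set theory are \cite{BKW}, \cite{Fuc} and \cite{Jec}, in that order.

\subsection{Notation and basic facts}

All groups are Abelian. For a group $A$ and a prime number $\pi$ we put $\pi^\infty A := \bigcap_k \pi^kA$. The $\pi$-adic integers and numbers are denoted by $\Z_\pi$ and $\Q_\pi$, and $A^{(I)}$ is the direct sum of $|I|$ copies of $A$.

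Let $L$ be a lattice-ordered group ($\ell$-group). It is {\em Archimedean} if $0\le ka\le b$ for all $k\geq 1$ implies $a=0$. An {\em ideal} is a convex $\ell$-subgroup, and $\id a$ is the ideal generated by $a$. A proper ideal $P$ is {\em prime} if $L/P$ is totally ordered. We write $a\perp b$ for $|a|\wedge|b|=0$, and $S^\perp$ for the ideal of all $b$ such that $a\perp b$ for every $a\in S$.

The following facts are standard. For 2.\ see \cite{Wei} and \cite[Lemma 4.1]{CCDG}, and for the others see \cite{BKW}.

\begin{lemma}\label{lem:facts}
Let $L$ be an $\ell$-group.
\begin{enumerate}
\item Every nonempty set of strictly positive elements that is closed under $\wedge$ is disjoint from some prime ideal. Hence an inequality holds in $L$ if it holds modulo every prime ideal. If $P$ is prime and $a\notin P$, then $a^\perp\subseteq P$.
\item The ideals of $L$ form a distributive lattice and satisfy the Chinese Remainder Theorem. Every quasi-identity valid in the $\ell$-group $\Q$ is valid in $L$.
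\item For ideals $I,J$ we have $(I\cap J)^{\perp\perp}=I^{\perp\perp}\cap J^{\perp\perp}$.
\item Every torsion-free group can be totally ordered (Levi). Every Archimedean totally ordered group embeds in $\mathbb R$ (H\"older).
\end{enumerate}
\end{lemma}

The sentence $\forall x\exists!z\; nz=x$ passes from the totally ordered quotients of an $\ell$-group to the $\ell$-group itself \cite[Lemma 2.1]{CCDG}. We need this principle for one element at a time.

\begin{lemma}\label{lem:local}
Let $L$ be an $\ell$-group, $g\in L$ and $n\ge1$. If $g\in P+nL$ for every prime ideal $P$, then $g\in nL$.
\end{lemma}

\begin{proof}
Every prime ideal contains an element $|g-na|$. By Lemma \ref{lem:facts}.1, some finite meet $\bigwedge_i|g-na_i|$ is $0$. So the ideals $I_i:=\id{g-na_i}$ have zero intersection. We have $n(a_i-a_j)\in I_i+I_j$, and thus $a_i-a_j\in I_i+I_j$. The Chinese Remainder Theorem gives $a$ with $a-a_i\in I_i$ for all $i$. Then $g-na\in\bigcap_iI_i=0$.
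\end{proof}

\begin{lemma}\label{lem:polar}
Let $L$ be an Archimedean $\ell$-group, $I$ an ideal and $t\in L$. Then $L/I^\perp$ is Archimedean, $|L/I^\perp|\le2^{|I|}$, and $|L/t^\perp|\le|\id t|^{\aleph_0}$.
\end{lemma}

\begin{proof}
Let $a,b\ge0$. Suppose $(ka-b)^+\in I^\perp$ for all $k$, and let $0\le u\in I$. Then $k(a\wedge u)\le b$ modulo every prime ideal, so $a\wedge u=0$. This proves the first assertion.

Now suppose $u\ge0$ and $a\wedge ku=b\wedge ku$ for all $k$. Modulo a prime ideal that omits $a-b$ we must have $ku\le a$ for all $k$. Hence $k(|a-b|\wedge u)\le a$ for all $k$, and $a-b\perp u$. It follows that $a+I^\perp$ is determined by the map $u\mapsto a\wedge u$ on the positive cone of $I$, and that $a+t^\perp$ is determined by the sequence $(a\wedge k|t|)_k$. The bounds follow, since every element is a difference of positive ones.
\end{proof}

\subsection{Infinitary languages}

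We write $A\prec_{\infty\nu}B$ if $A$ is an $\Lg_{\infty\nu}$-elementary subgroup of $B$.

\begin{lemma}\label{lem:bf}
Let $\nu$ be uncountable and $K=\bigoplus_{s\in S}K_s$. Suppose that, for each isomorphism type, $S_0\subseteq S$ contains either all the indices of that type or at least $\nu$ of them. Put $C:=\bigoplus_{s\in S_0}K_s$. Then $A\oplus C\prec_{\infty\nu}A\oplus K$ for every group $A$.
\end{lemma}

\begin{proof}
Moving some summands into $A$, we may assume that every type occurs at least $\nu$ times in $S_0$. Consider the maps $\mathrm{id}_A\oplus\theta$, where $\theta$ is an isomorphism, summand by summand, from a sum of fewer than $\nu$ of the summands of $C$ onto a sum of summands of $K$. Such a map can be extended to absorb any set of fewer than $\nu$ elements on either side. Moreover, each subset of $A\oplus C$ of size less than $\nu$ is fixed pointwise by one of these maps. The back-and-forth criterion \cite{Dic} gives the conclusion.
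\end{proof}

\subsection{Two combinatorial principles}

The first is the Erd\H os--Rado theorem: if $\theta$ is infinite, every coloring of the pairs from a set of size $(2^\theta)^+$ with $\theta$ colors has a homogeneous set of size $\theta^+$. The second is the combinatorial core of Shelah's Strong Black Box (see \cite[Chapter XIII]{EM}). We include a proof of the form that we use.

\begin{lemma}\label{lem:box}
Let $\mu$ be infinite, $\mu^{\aleph_0}=\mu$ and $\lambda=\mu^+$. There is a family $\mathcal X$ of countably infinite subsets of $\lambda$, none with a largest element, such that:
\begin{enumerate}
\item if $X\ne X'$ are in $\mathcal X$ and $\sup X=\sup X'$, then $X\cap X'$ is bounded below $\sup X$;
\item if $F$ maps each $\alpha<\lambda$ to a countable subset of $\lambda$, then some $X\in\mathcal X$ contains $F(\alpha)$ for all $\alpha\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
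Fix surjections $g_\alpha\colon\mu\to\alpha$ for $\mu\le\alpha<\lambda$. Split the ordinals of cofinality $\omega$ between $\mu$ and $\lambda$ into stationary sets $S_u$, indexed by the countable subsets $u$ of $\mu$. A countable set $X$ with no largest element is put in $\mathcal X$ if, for $u:=X\cap\mu$, we have $\sup X\in S_u$ and $X\cap\alpha=g_\alpha[u]$ for all $\alpha\in X\setminus\mu$. Two members with the same supremum have the same $u$, so they agree below any common element $\alpha\geq\mu$. This proves 1.

Given $F$, let $\mathrm{cl}(Y)$ be the closure of $Y$ under $F$ and under the partial operations $(\alpha,\xi)\mapsto g_\alpha(\xi)$ and $(\alpha,\beta)\mapsto\min g_\alpha^{-1}(\beta)$. For each $u$ consider the game in which, at move $n$, player I picks $\alpha_n<\lambda$ and player II picks $\beta_n$ with $\alpha_n\le\beta_n<\lambda$. Player II wins if $\mathrm{cl}(u\cup\{\beta_n:n<\omega\})\cap\mu=u$. The game is closed, and hence determined.

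Suppose I has a winning strategy for every $u$. Choose $\delta<\lambda$ of cofinality $\omega$ closed under these $\mu$ strategies, and a countable cofinal $Y\subseteq\delta$. For $u:=\mathrm{cl}(Y)\cap\mu$, player II defeats the strategy by playing inside $Y$, a contradiction. So II has a winning strategy for some $u$. Choose $\delta\in S_u$ closed under it and under $F$, and let I play a sequence cofinal in $\delta$. Then $X:=\mathrm{cl}(u\cup\{\beta_n:n<\omega\})$ is cofinal in $\delta$ and belongs to $\mathcal X$.
\end{proof}

\section{The additive group of a free $\ell$-group}\label{sec:free}

Let $G$ be torsion-free. Evaluation embeds $G$ in the Archimedean $\ell$-group $\Q^{\mathrm{Hom}(G,\Q)}$, and we let $\mathbf F(G)$ be the $\ell$-subgroup generated by $G$. This is Weinberg's free $\ell$-group over $G$ \cite{Wei}: every group homomorphism from $G$ to an $\ell$-group extends uniquely to an $\ell$-homomorphism on $\mathbf F(G)$. Indeed, the linear relations among $g_1,\dots,g_n\in G$ are finitely generated, and each rational solution of them extends to a homomorphism $G\to\Q$. So an $\ell$-group equation satisfied by the $g_i$ in $\mathbf F(G)$ follows from those relations in $\Q$, and hence in every $\ell$-group by Lemma \ref{lem:facts}.2.

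\begin{theorem}\label{thm:free}
Let $G$ be a torsion-free group.
\begin{enumerate}
\item As a group, $\mathbf F(G)=G\oplus K$, where $K$ is a direct sum of countable groups. In particular $G\oplus K\in\A$.
\item The group $\mathbf F(G)$ is isomorphic to a pure subgroup of a direct power of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $A$ be a pure subgroup of $G$, and let $N$ be the pushout of the groups $\mathbf F(A)$ and $G$ over $A$. Totally order $N/\mathbf F(A)\cong G/A$. Declare an element of $N$ positive if its image in this quotient is strictly positive, or if it is a positive element of $\mathbf F(A)$. Then $N$ is an $\ell$-group with $\mathbf F(A)$ as an $\ell$-subgroup. The inclusion of $G$ extends to an $\ell$-homomorphism $\rho\colon\mathbf F(G)\to N$, and the composite $\mathbf F(A)\to\mathbf F(G)\to N$ is the inclusion.

For $A=0$ the map $\rho$ is a retraction onto $G$. So $\mathbf F(G)=G\oplus K$, and we identify $K$ with $\mathbf F(G)/G$. For general $A$, the map $\rho$ induces a homomorphism $K\to N/G\cong\mathbf F(A)/A$ that is a left inverse of the natural map $\mathbf F(A)/A\to K$. Thus $\mathbf F(A)/A$ is a direct summand of $K$.

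We now use induction on $|G|$. If $G$ is countable, so is $K$. Otherwise $G$ is the union of a continuous chain of pure subgroups $G_\alpha$ of smaller cardinality, with $G_0=0$. The groups $K_\alpha:=\mathbf F(G_\alpha)/G_\alpha$ form a continuous chain of summands with union $K$, so $K\cong\bigoplus_\alpha K_{\alpha+1}/K_\alpha$. Each $K_{\alpha+1}$ is a direct sum of countable groups. By Kaplansky's theorem \cite{Kap} this property passes to direct summands, and so to $K_{\alpha+1}/K_\alpha$.

2. Let $P$ be a prime ideal of $\mathbf F(G)$. Totally order $G\cap P$ in any way, order $G/(G\cap P)$ as a subgroup of $\mathbf F(G)/P$, and give $G$ the resulting lexicographic order. Let $\rho_P\colon\mathbf F(G)\to G$ be the $\ell$-homomorphism that extends the identity. Its composite with $G\to\mathbf F(G)/P$ is an $\ell$-homomorphism that agrees on $G$ with the quotient map. So $f-\rho_P(f)\in P$ for every $f$. Hence $f\mapsto(\rho_P(f))_P$ is injective, and its image is pure by Lemma \ref{lem:local}.
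\end{proof}

\section{Non-axiomatizability of the class $\A$}\label{sec:main}

Fix an infinite cardinal $\nu$, and put $\mu:=2^\nu$ and $\lambda:=\mu^+$. Note that $\mu^{\aleph_0}=\mu$ and $\lambda^{\aleph_0}=\lambda$. Fix also a set $\Pi$ of eight distinct prime numbers $p_i,q_i$, for $i\in\{0,1,2,3\}$. We call a torsion-free group $A$ {\em admissible} if
\[
p_i^\infty A=q_i^\infty A \text{ for all } i, \qquad\text{and}\qquad q_i^\infty A\cap q_j^\infty A=0 \text{ for } i\ne j.
\]
Direct powers and pure subgroups of admissible groups are admissible.

\subsection{A group with an approximation property}

\begin{lemma}\label{lem:G}
There is an admissible group $G$ of cardinality $\lambda$ with the following properties, where $E:=\Z^{(\lambda)}$.
\begin{enumerate}
\item $G$ contains $E\oplus E$, and $(E\oplus E)\cap p_i^\infty G=\{(e,ie):e\in E\}$ for each $i$.
\item For each $\pi\in\Pi$ let $t_\pi\in G$, and let $J_\pi$ be a subgroup of $G$ whose image in $G/\pi^\infty G$ has cardinality $\lambda$. Then there is $x\in G$ such that $x\in t_\pi+J_\pi+\pi^kG$ for all $\pi\in\Pi$ and all $k$.
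\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_\pi$ be the group of functions $\lambda\to\Z_\pi$ which, for each $k$, have all but finitely many values in $\pi^k\Z_\pi$. It is $\pi$-adically complete, and its elements have countable support. Let $\mathcal X$ be given by Lemma \ref{lem:box}.

Fix $X\in\mathcal X$. A {\em task} at $X$ is a family $\tau=(u_\pi,y_\pi)_{\pi\in\Pi}$, where $u_\pi,y_\pi\in D_\pi$ are supported in $X$ and the support of $y_\pi$ is cofinal in $X$. There are $\cc$ tasks at $X$. For each of them we choose $r_\pi\in\Z_\pi$ and put $z_{\tau,\pi}:=u_\pi+r_\pi y_\pi$. We arrange that, for each $\pi$, the $z_{\tau,\pi}$ are linearly independent over $\Q$ modulo the functions with support bounded below $\sup X$. This is done by a recursion of length $\cc$: at each step fewer than $\cc$ cosets are excluded, while distinct values of $r_\pi$ give distinct cosets.

Let $V:=\Q^{(\lambda)}\oplus\Q^{(\lambda)}\oplus\bigoplus\Q x_\tau$, with one basis vector for each task $\tau$ at each $X\in\mathcal X$. For $\pi\in\{p_i,q_i\}$ define a linear map $\varphi_\pi\colon V\to\Q\otimes D_\pi$ by
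\[
\varphi_\pi(e,e'):=e'-ie,\qquad\varphi_\pi(x_\tau):=z_{\tau,\pi}.
\]
If $v\in V$ involves some $x_\tau$, choose a set $X$ involved in $v$ with $\sup X$ as large as possible. The tasks at $X$ contribute to $\varphi_\pi(v)$ a function with support cofinal in $X$. By Lemma \ref{lem:box}.1, all other contributions vanish on a final segment of $X$. So $\varphi_\pi(v)\ne0$, and hence $\ker\varphi_\pi=\{(e,ie):e\in\Q^{(\lambda)}\}$.

Define $G:=\{v\in V:\varphi_\pi(v)\in D_\pi\text{ for all }\pi\in\Pi\}$. For $v\in G$ we have $v\in\pi^kG$ if and only if $\varphi_\pi(v)\in\pi^kD_\pi$, because $\pi$ is a unit at the other primes. Thus $\pi^\infty G=G\cap\ker\varphi_\pi$. So $G$ is admissible and satisfies 1., and clearly $|G|=\lambda$.

We prove 2. For $\alpha<\lambda$, at most $\mu$ elements of $D_\pi$ are supported in $\alpha$. So there is $a_{\alpha,\pi}\in\varphi_\pi(J_\pi)$ that is not supported in $\alpha$. By Lemma \ref{lem:box}.2, some $X\in\mathcal X$ contains the supports of all the $\varphi_\pi(t_\pi)$ and of all the $a_{\alpha,\pi}$ with $\alpha\in X$. Write $X=\{\alpha_n:n<\omega\}$, and consider the sums
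\[
y_\pi=\sum_n\pi^ns_na_{\alpha_n,\pi},\qquad (s_n)\in\Z_\pi^\omega.
\]
They are supported in $X$, and they lie in the closure of $\varphi_\pi(J_\pi)$, which is a $\Z_\pi$-module. For each point in the support of some $a_{\alpha_n,\pi}$, the sequences $(s_n)$ for which $y_\pi$ vanishes at that point form a closed nowhere dense set. By Baire's theorem we can choose $y_\pi$ with support cofinal in $X$. Now $\tau:=(\varphi_\pi(t_\pi),y_\pi)_\pi$ is a task at $X$, and $\varphi_\pi(x_\tau-t_\pi)=r_\pi y_\pi$ is in the closure of $\varphi_\pi(J_\pi)$. So $x:=x_\tau$ is as required.
\end{proof}

\subsection{The obstruction}

\begin{proposition}\label{prop:obs}
Let $G$ be as in Lemma \ref{lem:G}. If $C$ is admissible and $|C|\le\nu$, then $G\oplus C\notin\A$.
\end{proposition}

The case $\nu=\aleph_0$, $C=0$ gives a group of cardinality $\cc^+$ outside $\A$, whose existence is the theorem of \cite{New}. What matters here is that the obstruction survives the addition of $C$.

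For the rest of this subsection assume that $L:=G\oplus C$ carries an Archimedean lattice order. The group $L$ is admissible. Put $W_i:=p_i^\infty L=q_i^\infty L$, which is an $\ell$-subgroup because $(na)^+=na^+$. A subgroup of $L$ is {\em $i$-large} if its image in $L/W_i$ has cardinality $\lambda$. We use three remarks freely.
\begin{itemize}\setlength{\itemsep}{0pt}
\item $L$ is $i$-large, by Lemma \ref{lem:G}.1.
\item A subgroup of index at most $\mu$ in an $i$-large group $J$ is $i$-large. This applies to $J\cap G$.
\item For $i\ne j$, a subgroup that is neither $i$-large nor $j$-large has at most $\mu$ elements, since $W_i\cap W_j=0$.
\end{itemize}
Let $U_i$ be the set of all $w\in W_i$ such that $w\geq 0$ and $w^\perp$ is $i$-large. Let $T_i$ be the ideal of $L$ generated by $U_i$, and put $R_i:=T_i^{\perp\perp}$.

\begin{lemma}\label{lem:kill}
Let $i\ne j$ and $a\in T_i\cap T_j\cap G$. If $a^\perp$ is $i$-large and $j$-large, then $a=0$.
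\end{lemma}

\begin{proof}
Choose $w_1,\dots,w_r\in U_i$ and $w_{r+1},\dots,w_s\in U_j$ such that $|a|\le w_1+\dots+w_r$ and $|a|\le w_{r+1}+\dots+w_s$. By Lemma \ref{lem:G}.2 there are $x_1,\dots,x_s\in G$ such that, for all $k$,
\begin{align}
x_l&\in w_l^\perp+p_i^kL\quad(l\le r),& x_l&\in w_l^\perp+p_j^kL\quad(l>r),\label{eq:p}\\
x_l&\in a+a^\perp+q_i^kL\quad(l\le s),& x_l&\in a+a^\perp+q_j^kL\quad(l\le s).\label{eq:q}
\end{align}
(At the primes that are not mentioned take $J_\pi=G$.) Put $x:=\sum_l|x_l|$, fix $m\ge1$, and let $f:=(m|a|-x)^+$. We claim that $f\in W_i$. By Lemma \ref{lem:local}, it suffices to show that $f+P\in q_i^\infty(L/P)$ for each prime ideal $P$ that omits $f$.

For such a $P$ we have $a\notin P$, and $x<m|a|$ modulo $P$. Choose $l\le r$ with $w_l$ largest modulo $P$, and put
\[
g:=(mrw_l-|x_l|)^+.
\]
Let $Q$ be any prime ideal. If $w_l\in Q$, then $g\in Q$. Otherwise $w_l^\perp\subseteq Q$, so by \eqref{eq:p} the images of both $x_l$ and $w_l$ lie in $p_i^\infty(L/Q)$, and hence so does the image of $g$. Lemma \ref{lem:local} gives $g\in p_i^\infty L=q_i^\infty L$.

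Modulo $P$ we have $|x_l|<mrw_l$, and so $x_l\equiv\pm(mrw_l-g)$. Therefore $x_l+P\in q_i^\infty(L/P)$. Since $a^\perp\subseteq P$, it follows from \eqref{eq:q} that the images of $a,x_1,\dots,x_s$ all lie in $q_i^\infty(L/P)$. Modulo $P$, the element $f$ is an integer combination of these. This proves the claim.

By symmetry $f\in W_j$, so $f=0$. Thus $m|a|\le x$ for every $m$, and $a=0$.
\end{proof}

\begin{lemma}\label{lem:RR}
If $i\ne j$, then $|R_i\cap R_j|\le\mu$.
\end{lemma}

\begin{proof}
Let $w\in U_i$ and $w'\in U_j$. For $a\in\id w\cap\id{w'}$ the ideal $a^\perp$ contains $w^\perp$ and $w'^\perp$. By Lemma \ref{lem:kill}, the ideal $\id w\cap\id{w'}$ meets $G$ trivially. So it embeds in $C$, and has at most $\nu$ elements.

By distributivity, each $a\in T_i\cap T_j$ lies in a finite sum of such ideals. Hence $|\id a|\le\nu$, and $|L/a^\perp|\le\mu$ by Lemma \ref{lem:polar}. So $a^\perp$ is $i$-large and $j$-large. A second use of Lemma \ref{lem:kill} shows that $I:=T_i\cap T_j$ meets $G$ trivially, whence $|I|\le\nu$. Finally, $R_i\cap R_j=I^{\perp\perp}$ embeds in $L/I^\perp$, which has at most $2^\nu=\mu$ elements.
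\end{proof}

\begin{lemma}\label{lem:WR}
For all indices $i$, with at most one exception, $|W_i/(W_i\cap R_i)|\le\cc$.
\end{lemma}

\begin{proof}
Call $i$ {\em exceptional} if there is $z\in L$ such that neither $\id z$ nor $z^\perp$ is $i$-large. Suppose that distinct $i$ and $j$ are exceptional, with witnesses $z$ and $z'$. Then $\id z\cap\id{z'}$ and $\id z\cap z'^\perp$ have at most $\mu$ elements. The first of these ideals is generated by $a:=|z|\wedge|z'|$, so $|L/a^\perp|\le\mu$ by Lemma \ref{lem:polar}. Since $\id z\cap a^\perp\subseteq\id z\cap z'^\perp$, we get $|\id z|\le\mu$. But then $|L/z^\perp|\le\mu$, and $z^\perp$ is $i$-large, a contradiction.

Now let $i$ be non-exceptional and $z\in W_i$. Both $\id z$ and $z^\perp$ are contained in $(z^+)^\perp+(z^-)^\perp$. So $(z^+)^\perp$ or $(z^-)^\perp$ is $i$-large, that is, $z^+$ or $z^-$ belongs to $U_i\subseteq R_i$. Hence the image of $W_i$ in $L/R_i$ is totally ordered. It is Archimedean by Lemma \ref{lem:polar}, so it embeds in $\mathbb R$.
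\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:obs}]
Choose distinct $i,j,k$ that satisfy the bound in Lemma \ref{lem:WR}. The elements $e\in E$ such that $(e,he)\in R_h$ for $h=i,j,k$ form a subgroup of index at most $\cc$, so there are $\lambda$ of them. For each one,
\[
(k-j)(e,ie)=(k-i)(e,je)+(i-j)(e,ke)
\]
belongs to $R_i\cap(R_j+R_k)=(R_i\cap R_j)+(R_i\cap R_k)$. This contradicts Lemma \ref{lem:RR}.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For every cardinal $\nu\ge\cc$ there are torsion-free groups $A\prec_{\infty\nu}B$, both of cardinality $(2^\nu)^+$, such that $A$ is a direct summand of $B$, the group $B$ admits an Archimedean lattice order, and $A$ does not.
\end{theorem}

\begin{proof}
Let $G$ be as in Lemma \ref{lem:G}, and let $B:=\mathbf F(G)=G\oplus K$. By Theorem \ref{thm:free}, $B$ is an admissible member of $\A$ and $K$ is a direct sum of countable groups. For each isomorphism type of summand keep all its copies if there are at most $\nu$, and keep exactly $\nu$ otherwise. Let $C$ be the sum of the summands kept. There are only $\cc$ types, so $|C|\le\nu$. Also $C$ is admissible, being pure in $B$. Put $A:=G\oplus C$. Then $A\notin\A$ by Proposition \ref{prop:obs}, and $A\prec_{\infty\nu}B$ by Lemma \ref{lem:bf}.
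\end{proof}

\begin{corollary}
There is no cardinal $\nu$ for which $\A$ is axiomatizable by a class of $\Lg_{\infty\nu}$-sentences. In particular, no set of sentences of $\Lg_{\infty\infty}$ defines $\A$.
\end{corollary}

\section{Pure subgroups of products of copies of $\Z$}\label{sec:prod}

In this section $\kappa$ is an uncountable strong limit cardinal of cofinality $\omega$. Subgroups of $\Z^\kappa$ have no nonzero elements of infinite height, so we need another obstruction. We isolate it first, and then construct a group in which every lattice order produces it.

\subsection{Functionals with zero sum}

\begin{proposition}\label{prop:zero}
Let $L$ be an $\ell$-group, let $|S|=\kappa^+$, and let $c=(c_\delta)_{\delta\in S}\colon L\to\Q^{(S)}$ be a group homomorphism. Suppose that:
\begin{enumerate}[$(a)$]\setlength{\itemsep}{0pt}
\item $\sum_\delta c_\delta(a)=0$ for all $a\in L$;
\item $H:=\ker c$ has at most $\kappa$ elements;
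\item there are $x_\delta\in L$, for $\delta\in S$, with $c(x_\beta-x_\alpha)=\mathbf 1_\beta-\mathbf 1_\alpha$ for all $\alpha,\beta$;
\item $a\wedge b=0$ implies $c_\delta(a)c_\delta(b)=0$ for all $\delta$.
\end{enumerate}
Then $L$ is not Archimedean.
\end{proposition}

Assume these hypotheses. Applying $(d)$ to $a-(a\wedge b)$ and $b-(a\wedge b)$ gives $c_\delta(a\wedge b)\in\{c_\delta(a),c_\delta(b)\}$. So the positive elements outside $\ker c_\delta$ are closed under $\wedge$, and we can fix a prime ideal $P_\delta\subseteq\ker c_\delta$. Write $a\preceq_\delta b$ if $|a|\le k|b|$ modulo $P_\delta$ for some $k$, and $a\ll_\delta b$ if $b\not\preceq_\delta a$. The equivalence classes of $\preceq_\delta$ are called {\em $\delta$-classes}. Put $s_{\alpha\beta}:=|x_\beta-x_\alpha|$. Since $c_\delta(|a|)=\pm c_\delta(a)$, condition $(a)$ gives $c(s_{\alpha\beta})=\pm(\mathbf 1_\beta-\mathbf 1_\alpha)$.

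\begin{lemma}\label{lem:gamma}
\
\begin{enumerate}
\item Let $a,b\ge0$ and $\Gamma:=\{\eta:a\preceq_\eta b\}$. For all large $k$, the value $c_\eta(a\wedge kb)$ is $c_\eta(a)$ on $\Gamma$ and $kc_\eta(b)$ off $\Gamma$. Moreover, both $c(a)$ and $c(b)$ have sum zero on $\Gamma$.
\item $s_{\alpha\beta}\preceq_\alpha b$ if and only if $s_{\alpha\beta}\preceq_\beta b$.
\item If $s_{\alpha\gamma}\preceq_\alpha s_{\alpha\beta}$, then $s_{\beta\gamma}\preceq_\gamma s_{\alpha\beta}$ and $s_{\beta\gamma}\preceq_\beta s_{\alpha\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part of 1.\ holds because $c_\eta$ factors through the chain $L/P_\eta$ and supports are finite. Applying $(a)$ for two large values of $k$ gives the second part. Item 2.\ is the case $a=s_{\alpha\beta}$. For 3., item 2.\ gives $s_{\alpha\gamma}\preceq_\gamma s_{\alpha\beta}$. Now use $s_{\beta\gamma}\le s_{\alpha\beta}+s_{\alpha\gamma}$, and then 2.\ again.
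\end{proof}

In the next two lemmas $\alpha$ is fixed and the other indices are different from $\alpha$. We abbreviate $s_{\alpha\beta}$, $\preceq_\alpha$, $\ll_\alpha$ to $s_\beta$, $\preceq$, $\ll$. For $s_\beta\ll s_\gamma$ put $e_{\beta\gamma}:=(2s_\beta-s_\gamma)^+$. We say that $\delta$ {\em avoids} $e$ if $x_\delta-x_\alpha+h\perp e$ for some $h\in H$.

\begin{lemma}\label{lem:avoid}
If $s_\beta\ll s_\gamma$, then $e_{\beta\gamma}\in H$, and every $\delta$ with $s_\delta\preceq s_\gamma$ avoids $e_{\beta\gamma}$.
\end{lemma}

\begin{proof}
Let $a:=s_\gamma-2s_\beta$. The support of $c(a)$ is $\{\alpha,\beta,\gamma\}$, and $c(a)$ has nonzero sum on each nonempty proper subset of it. We have $c_\eta(a^+)\in\{0,c_\eta(a)\}$ for all $\eta$, and $c_\alpha(a^+)=c_\alpha(a)$. By $(a)$ it follows that $c(a^+)=c(a)$, that is, $e_{\beta\gamma}=a^-\in H$.

Apply Lemma \ref{lem:gamma}.1 to $s_\delta$ and $a^+$. The set $\Gamma$ contains $\alpha$, so it contains $\delta,\beta,\gamma$. Hence $z:=s_\delta\wedge ka^+$ satisfies $c(z)=c(s_\delta)$ for large $k$. Thus $z$ or $-z$ lies in $x_\delta-x_\alpha+H$, and $z\perp a^-$.
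\end{proof}

\begin{lemma}\label{lem:arch}
Suppose $L$ is Archimedean. Let $|C|=\cc^+$, with the $s_\beta$, $\beta\in C$, in distinct $\alpha$-classes. Let $|D|=\kappa^+$, and suppose that every $\delta\in D$ avoids every $e_{\beta\gamma}$ with $\beta,\gamma\in C$. Then $x_\delta-x_{\delta'}\perp s_\beta$ for some $\beta\in C$ and some distinct $\delta,\delta'\in D$.
\end{lemma}

\begin{proof}
Write $H=\bigcup_{n<\omega}H_n$ with $|H_n|<\kappa$, and well-order $C$. Given $\delta\in D$, choose a witness $h$ for each pair from $C$. Color the pair by an $n$ with $h\in H_n$, and by whether $\ll$ agrees on it with the well-order. By Erd\H os--Rado there is a homogeneous set $C_\delta$ of order type $\omega+1$. There are at most $\sum_n(\cc^++|H_n|)^{\aleph_0}\le\kappa$ possibilities for $C_\delta$ together with its witnesses. So two indices $\delta\ne\delta'$ have the same data. Then $d:=|x_\delta-x_{\delta'}|$ satisfies $d\perp e_{\beta\gamma}$ for all pairs from $C_\delta$.

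The infinite set $\{s_\eta:\eta\in C_\delta\}$ has a $\ll$-least element $s_\beta$ and a $\ll$-greatest element $s_\gamma$. Modulo a prime ideal that omits $d$, each step up this set at least doubles the value, so $2^ks_\beta\le s_\gamma$ for all $k$. Hence $2^k(d\wedge s_\beta)\le s_\gamma$ in $L$ for all $k$, and $d\wedge s_\beta=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zero}]
Suppose $L$ is Archimedean. For $\alpha\ne\beta$ let $N(\alpha,\beta):=\{\delta:s_{\alpha\delta}\preceq_\alpha s_{\alpha\beta}\}$. By Lemma \ref{lem:gamma}.3, $N(\alpha,\beta)=N(\beta,\alpha)$. Call $\alpha$ and $\beta$ {\em close} if $|N(\alpha,\beta)|\le\kappa$.

{\em Case 1: some $\alpha$ is close to $\kappa^+$ indices.} Each $\alpha$-class accounts for at most $\kappa$ of them. So there is a set $D$ of $\kappa^+$ indices close to $\alpha$ whose elements $s_\delta$ lie in distinct $\alpha$-classes. For $e\in H$ let $D_e$ be the set of $\gamma\in D$ such that $e=e_{\beta\gamma}$ for some $\beta\in D$. Choose $C\subseteq D$ of size $\cc^+$ disjoint from every $D_e$ of size at most $\kappa$.

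Let $e=e_{\beta\gamma}$ with $\beta,\gamma\in C$, and let $\delta\in D$. Then $|D_e|=\kappa^+$, so there is $\gamma'\in D_e\setminus N(\alpha,\delta)$. Since $s_\delta\ll s_{\gamma'}$, Lemma \ref{lem:avoid} shows that $\delta$ avoids $e$. Now Lemma \ref{lem:arch} gives $x_\delta-x_{\delta'}\perp s_\beta$ for some $\beta\in C$ and distinct $\delta,\delta'\in D$. This is impossible, since neither element is in $P_\alpha$.

{\em Case 2: every $\alpha$ is close to at most $\kappa$ indices.} Choose by recursion a well-ordered set $Z$ of size $(2^{\cc^+})^+<\kappa$ with no close pair. We claim that, for some $\alpha\in Z$, the elements $s_{\alpha\beta}$, $\beta\in Z$, meet more than $\cc^+$ $\alpha$-classes.

Suppose not. On $Z\setminus\{\alpha\}$ put $\beta\approx_\alpha\gamma$ if $s_{\beta\gamma}\ll_\alpha s_{\alpha\beta}$. This says that $x_\beta-x_\alpha$ and $x_\gamma-x_\alpha$ have the same $\alpha$-class and the same image in the corresponding Archimedean factor of $L/P_\alpha$. By H\"older's theorem, $\approx_\alpha$ is an equivalence relation with at most $\cc^+$ classes. Number them by ordinals below $\cc^+$. Color a pair $\alpha<\beta$ by the number of $\beta$ for $\approx_\alpha$ and that of $\alpha$ for $\approx_\beta$. Erd\H os--Rado gives $\alpha<\beta<\gamma$ with $\beta\approx_\alpha\gamma$ and $\alpha\approx_\gamma\beta$. The first relation implies $s_{\alpha\gamma}\preceq_\alpha s_{\alpha\beta}$, so $s_{\beta\gamma}\preceq_\gamma s_{\alpha\beta}$ by Lemma \ref{lem:gamma}.3. The second says that $s_{\alpha\beta}\ll_\gamma s_{\beta\gamma}$. This contradiction proves the claim.

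Fix such an $\alpha$. In a chain with more than $\cc^+$ elements, some element has at least $\cc^+$ elements above it. So there are $\beta_0\in Z\setminus\{\alpha\}$ and a set $C$ of size $\cc^+$ such that the $s_\beta$, $\beta\in C$, lie in distinct $\alpha$-classes above that of $s_{\beta_0}$. The set $D:=N(\alpha,\beta_0)\setminus\{\alpha\}$ has size $\kappa^+$. Lemmas \ref{lem:avoid} and \ref{lem:arch} give $x_\delta-x_{\delta'}\perp s_\beta$ with $\beta\in C$ and distinct $\delta,\delta'\in D$. By Lemma \ref{lem:gamma}.2 we have $s_\delta\preceq_\delta s_\beta$, and so $s_\beta\notin P_\delta$. Also $c_\delta(x_\delta-x_{\delta'})=1$, so $x_\delta-x_{\delta'}\notin P_\delta$. This is again impossible.
\end{proof}

\subsection{The construction}

Let $M$ be the group of all elements of $\Z^\kappa$ which, for each $k$, have all but finitely many coordinates divisible by $2^k$. It is pure in $\Z^\kappa$, and $B:=\Z^{(\kappa)}$ is dense in it for the $2$-adic topology. Let $\mathcal N$ be a family of closed pure subgroups of $M$ with zero intersection. Write $u\mathrel\top v$ if every $N\in\mathcal N$ contains $u$ or $v$. We call a relation of this form an {\em orthogonality}. It is unaffected by multiplying either argument by a nonzero integer. It is a closed subset of $M^2$, a space of weight $\kappa$, so there are at most $2^\kappa$ orthogonalities.

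Fix $I\subseteq\kappa$ with $|I|=|\kappa\setminus I|=\kappa$.

\begin{lemma}\label{lem:generic}
Let $A\subseteq M$ have size $\kappa$, and let $\mathcal R$ be a set of at most $\kappa$ orthogonalities. There is $y\in M$, supported in $I$, such that for all $\top\in\mathcal R$, $a,a'\in A$ and integers $m\ne0$:
\begin{enumerate}[$(i)$]\setlength{\itemsep}{0pt}
\item $(my+a)\mathrel\top(my+a')$ fails;
\item if $(my+a)\mathrel\top a'$, then $(mb+a)\mathrel\top a'$ for some $b\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note first that if $N$ is closed and pure and $u\notin N$, then some homomorphism $M\to\Z_2$ vanishes on $N$ but not on $u$. Indeed, the pure subgroup of $M/N$ generated by $u+N$ has rank one and is not $2$-divisible. So it embeds in $\Z_2$, which is pure-injective.

Write the set of quadruples $(\top,m,a,a')$ as an increasing union of sets $Q_n$ of size less than $\kappa$, and fix a defining family for each $\top$. We construct $b_n\in\Z^{(I)}$ and increasing sets $\Phi_n$ of fewer than $\kappa$ homomorphisms $M\to\Z_2$, starting with $b_0=0$ and $\Phi_0=\emptyset$.

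Let $D$ be the group of all $d\in\Z^{(I)}$ that vanish on the support of $b_n$ and are killed by $\Phi_n$. It has size $\kappa$, since $\kappa$ is a strong limit. We claim that for some $d\in D$ the element $b_{n+1}:=b_n+2^nd$ makes $(mb_{n+1}+a)\mathrel\top(mb_{n+1}+a')$ fail for all quadruples in $Q_n$. If not, well-order $D$ and color each pair $f<f'$ by a quadruple for which the relation holds with $d=f+2f'$. By Erd\H os--Rado there are homogeneous $f_1<f_2<f_3<f_4$. In the defining family of their color choose $N$ omitting $s:=f_3-f_2$. The elements $f_k+2f_l$, $k<l$, take at most two values in the torsion-free group $M/N$. But both $s$ and $2s$ are differences of two of them. This is absurd, and the claim is proved.

For each quadruple in $Q_n$ consider the pairs $(mb_{n+1}+a,\,mb_{n+1}+a')$ and $(mb_{n+1}+a,\,a')$. For each of these pairs $(u,v)$ that is not in $\top$, choose $N$ in the defining family omitting $u$ and $v$, and two homomorphisms that vanish on $N$ and are nonzero at $u$ and at $v$, respectively. Add all these homomorphisms to $\Phi_n$ to form $\Phi_{n+1}$.

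The differences $b_{n+1}-b_n$ have disjoint finite supports, so the $b_n$ converge to some $y\in M$. Every $\varphi\in\Phi_{n+1}$ satisfies $\varphi(y)=\varphi(b_{n+1})$. Hence each failure recorded for $b_{n+1}$ is also a failure for $y$, which gives $(i)$ and $(ii)$.
\end{proof}

\begin{theorem}\label{thm:prod}
Let $\kappa$ be an uncountable strong limit cardinal of cofinality $\omega$ with $2^\kappa=\kappa^+$. There is a pure subgroup $G$ of $\Z^\kappa$, of cardinality $\kappa^+$, such that
\[
G\notin\A,\qquad G\oplus\Z^{(\kappa^+)}\in\A,\qquad G\prec_{\infty\kappa}G\oplus\Z^{(\kappa^+)}.
\]
\end{theorem}

\begin{proof}
List the orthogonalities as $\top_\xi$, $\xi<\kappa^+$. For $\delta<\kappa^+$ let $y_\delta$ be given by Lemma \ref{lem:generic} for $A_\delta:=B+\sum_{\alpha<\delta}\Z y_\alpha$ and $\{\top_\xi:\xi\le\delta\}$. By $(i)$ with $a=a'$, the $y_\delta$ are linearly independent modulo $B$. Let $Y$ be the pure subgroup of $M$ generated by $B$ and the $y_\delta$, and let $c_\delta\colon Y\to\Q$ give the coefficient of $y_\delta$. We claim that for $u,v\in Y$
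\begin{equation}\label{eq:loc}
u\mathrel{\top_\xi}v\quad\text{implies}\quad c_\delta(u)c_\delta(v)=0\text{ for all }\delta\ge\xi.
\end{equation}
We argue by induction on the largest index $\gamma$ that occurs in $u$ or $v$, and we may assume $\gamma\ge\xi$. After multiplying by an integer, $u=my_\gamma+a$ and $v=m'y_\gamma+a'$ with $m,m'\in\Z$ and $a,a'\in A_\gamma$. If $mm'\ne0$, then $m'u\mathrel{\top_\xi}mv$ contradicts $(i)$. So, say, $m'=0$. By $(ii)$ we have $(mb+a)\mathrel{\top_\xi}a'$ for some $b\in B$. This pair has the same coefficients as $(u,v)$ below $\gamma$, so \eqref{eq:loc} follows.

Partition $\kappa^+$ into $\kappa^+$ sets $S_\zeta$ of size $\kappa^+$, and define
\[
G:=\Big\{u\in Y:\sum_{\delta\in S_\zeta}c_\delta(u)=0\text{ for all }\zeta\Big\}.
\]
This is a pure subgroup of $\Z^\kappa$ of size $\kappa^+$ that contains $B$.

Consider any lattice order on $G$. For a prime ideal $P$ let $N_P:=\bigcap_k(P+2^kM)$ be its closure in $M$. Given $u\in M$, choose $g_k\in G\cap(u+2^kM)$. If $mu\in N_P$, where $m=2^sm'$ with $m'$ odd, then $mg_k\in P+2^kG$. As $G/P$ is torsion-free, $g_k\in P+2^{k-s}G$ for $k\geq s$, and so $u\in N_P$. Thus $N_P$ is pure. If $u$ lies in every $N_P$, then $g_k\in2^kG$ by Lemma \ref{lem:local}, and so $u=0$. Therefore the $N_P$ define an orthogonality $\top_\xi$, and $u\wedge v=0$ implies $u\mathrel{\top_\xi}v$.

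Choose $S=S_\zeta$ with no element below $\xi$. Let $L$ be the set of $u\in G$ such that $c_\delta(u)=0$ for all $\delta\ge\xi$ outside $S$. By \eqref{eq:loc} applied to $u^+$ and $u^-$, this is an $\ell$-subgroup of $G$. It satisfies the hypotheses of Proposition \ref{prop:zero}, with $x_\delta:=y_\delta-y_{\min S}$. So the order is not Archimedean, and $G\notin\A$.

By Theorem \ref{thm:free}, $G\oplus K\in\A$, where $|K|\le\kappa^+$ and $K$ is a direct sum of countable subgroups of a power of $\Z$. These are free by Specker's theorem \cite{Fuc}, so $G\oplus\Z^{(\kappa^+)}\cong(G\oplus K)\oplus\Z^{(\kappa^+)}\in\A$. Finally, $\Z^{(\kappa\setminus I)}$ is a direct summand of $G$, because the $y_\delta$ are supported in $I$. So Lemma \ref{lem:bf} gives the last assertion.
\end{proof}

The Singular Cardinal Hypothesis implies $2^\kappa=\kappa^+$ for every $\kappa$ of the kind considered here. By Solovay's theorem the same holds for all such $\kappa$ above a strongly compact cardinal (see \cite{Jec}). We obtain:

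\begin{corollary}
Assume the Singular Cardinal Hypothesis, or that there is a strongly compact cardinal. Then there is no $\nu$ for which a class of $\Lg_{\infty\nu}$-sentences defines $\A$ within the class of pure subgroups of products of copies of $\Z$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{New} {\em A torsion-free Abelian group with no Archimedean lattice order}. Preprint, arXiv:2612.22106, 2026.

\bibitem{BKW} A.~Bigard, K.~Keimel, and S.~Wolfenstein. {\em Groupes et anneaux r\'eticul\'es}. Lecture Notes in Mathematics 608, Springer, 1977.

\bibitem{Bir} G.~Birkhoff. Lattice-ordered groups. {\em Ann. of Math.}, 43:298--331, 1942.

\bibitem{BGKM} V.~V. Bludov, A.~M.~W. Glass, V.~M. Kopytov, and N.~Ya. Medvedev. Unsolved problems in ordered and orderable groups. arXiv:0906.2621, 2009.

\bibitem{CCDG} M.~Campercholi, D.~Casta\~no, J.~P. D\'{\i}az Varela, and J.~Gispert. Algebraic expansions of logics and algebras and a case study of Abelian $\ell$-groups and perfect MV-algebras. arXiv preprint, 2020.

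\bibitem{Dic} M.~A. Dickmann. {\em Large infinitary languages}. North-Holland, 1975.

\bibitem{EM} P.~C. Eklof and A.~H. Mekler. {\em Almost free modules}. Revised edition, North-Holland, 2002.

\bibitem{Fuc} L.~Fuchs. {\em Abelian groups}. Springer, 2015.

\bibitem{Jec} T.~Jech. {\em Set theory}. Third millennium edition, Springer, 2003.

\bibitem{Kap} I.~Kaplansky. Projective modules. {\em Ann. of Math.}, 68:372--377, 1958.

\bibitem{MT} T.~Mellor and M.~Tressl. Non-axiomatizability of real spectra in $\Lg_{\infty\lambda}$. {\em Ann. Fac. Sci. Toulouse Math.}, 21:343--358, 2012.

\bibitem{Weh} F.~Wehrung. Spectral spaces of countable Abelian lattice-ordered groups. {\em Trans. Amer. Math. Soc.}, 371:2133--2158, 2019.

\bibitem{Wei} E.~C. Weinberg. Free lattice-ordered abelian groups, I and II. {\em Math. Ann.}, 151:187--199, 1963, and 159:217--222, 1965.

\end{thebibliography}

\end{document}
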